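\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title{Unique continuation at infinity for steady Navier--Stokes flows past a body}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that two steady Navier--Stokes flows in an exterior domain of $\R^2$ or $\R^3$,
with finite Dirichlet integrals and a nonzero velocity at infinity, coincide if their
difference decays faster than every power of $|x|$ in a cone around the wake. Neither
smallness nor a boundary condition is required, and no fixed power is sufficient. As a
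consequence, the far wake of a single flow determines the body that produces it.
\end{abstract}

\section{Introduction}

Let $\Omega$ be a connected exterior domain in $\R^n$, $n=2,3$, and let $(u,p)$ be a smooth
solution of the steady Navier--Stokes equations
\begin{equation}\label{NS}
-\Delta u+u\cdot\nabla u+\nabla p=0,\qquad \Div u=0\qquad\text{in }\Omega,
\end{equation}
such that, for some $R_0$,
\begin{equation}\label{Dsol}
\int_{|x|>R_0}|\nabla u|^2dx<\infty,\qquad \lim_{|x|\to\infty}u(x)=u_\infty\neq0.
\end{equation}
We call such a solution a \emph{flow with limit $u_\infty$}. Nothing is prescribed on
$\partial\Omega$.

The problem of unique continuation at infinity is the following: if two flows satisfy
$$
|u(x)-\tilde u(x)|=O(|x|^{-N})\qquad\text{for every }N,
$$
must they coincide in $\Omega$?

All powers are needed here. If $\Phi$ is the fundamental solution of the Laplacian, then
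$u=u_\infty+\nabla\partial_1^N\Phi$ solves (\ref{NS}) away from the origin with $p=-|u|^2/2$,
and differs from the constant flow by $O(|x|^{-N-1})$.

The problem comes from the theory of flow past a body. The far field of a flow was described by
Finn \cite{Fi1} and Babenko \cite{Ba} for $n=3$, and by Smith \cite{Sm} and Sazonov \cite{Sa}
for $n=2$; see also \cite{Ga}. There is a parabolic wake in the direction of $u_\infty$, and the
vorticity decays exponentially outside it \cite{Cl,BV}. The question is whether the far field,
known to all algebraic orders, retains all the information about the flow.

The known results on uniqueness at infinity concern velocities that tend to zero. Finn
\cite{Fi2} showed for $n=3$ that a solution which vanishes on $\partial\Omega$ and is
$o(|x|^{-1})$ is trivial. Without a boundary condition, Dyer and Edmunds \cite{DE} obtained
triviality from a double exponential decay. Under suitable a priori bounds, the threshold was
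lowered to $\exp(-C|x|^2\log|x|)$ by Lin, Uhlmann and Wang \cite{LUW}, to
$\exp(-C|x|^{3/2+})$ by Kow and Lin \cite{KL}, and in the plane to $\exp(-C|x|\log^2|x|)$ by
Men, Wang and Zhao \cite{MWZ}. Lin and Wang \cite{LW} estimated the difference of two
solutions, assuming that the solutions themselves decay.

When $u_\infty\neq0$ the drift $u\cdot\nabla$ does not decay. An argument that regards it as a
bounded perturbation of the Laplacian cannot get below the exponential scale, since
$w=e^{-|x|}$ satisfies $|\Delta w|\leq C|\nabla w|$ for $|x|>1$. As far as we know, the problem
has been open even for small flows. We solve it for flows of any size, in the following
stronger form.

\begin{Theorem}\label{mainthm}
Let $n=2$ or $3$, and let $u,\tilde u$ be flows in $\Omega$ with limit $u_\infty\neq0$. Let
$\Gamma$ be any open cone with vertex at the origin which contains $u_\infty$.
\begin{enumerate}
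\item[(a)] Either $u\equiv\tilde u$, or there is $N$ such that for all large $R$,
$$\sup\{|u(x)-\tilde u(x)|:\ x\in\Gamma,\ R<|x|<2R\}\geq R^{-N}.$$
\item[(b)] Either $\curl u\equiv0$, or there is $N$ such that for all large $R$,
$$\sup\{|\curl u(x)|:\ x\in\Gamma,\ R<|x|<2R\}\geq R^{-N}.$$
\end{enumerate}
\end{Theorem}

By a \emph{body} we mean the closure of a smooth bounded open set, with connected complement.

\begin{Corollary}\label{cor}
Let $u$ and $\tilde u$ be flows with limit $u_\infty\neq0$ outside bodies $\mathcal B$ and
$\tilde{\mathcal B}$, smooth up to the boundaries and vanishing there. If
$|u-\tilde u|=O(|x|^{-N})$ in $\Gamma$ for every $N$, then $\mathcal B=\tilde{\mathcal B}$ and
$u\equiv\tilde u$.
\end{Corollary}

\begin{Remark}\mbox{}
\begin{enumerate}
\item There is no restriction on the Reynolds number. In particular, the boundary value problem
is not assumed to have a unique solution.
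\item Part (b) applies to self-propelled bodies. Whatever the boundary velocity is, a flow that
is not irrotational leaves a vorticity wake of algebraic size.
\item Earlier identification results for an immersed body, such as \cite{ACFKO,Bal}, use Cauchy
data on the wall of a bounded container. Corollary \ref{cor} uses only asymptotic data.
\item The case $u_\infty=0$ is not treated here.
\end{enumerate}
\end{Remark}

After a rotation and a scaling we may assume that $u_\infty=2e_1$. We write $x=(x_1,x')$ and
$$
r=|x|,\qquad \sigma=r+x_1,\qquad s=r-x_1,\qquad
T=\tfrac12(\sigma\partial_1+x'\cdot\nabla').
$$
Thus $\sigma+s=2r$ and $\sigma s=|x'|^2$, and the wake is the region where $s$ is bounded. For
a smooth function $b$ we set
$$
P=\Delta-2\partial_1-\frac br\,T.
$$
We fix $\ep=\frac1{40}$, and for $M$ large we put
\begin{equation}\label{phi}
\gamma=M^{7/8},\qquad
\varphi(\sigma)=\gamma\Big(2\log\frac\sigma M+\frac1\ep\Big(\frac M\sigma\Big)^{\ep}\Big),
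\qquad\sigma\geq M.
\end{equation}
The proof rests on two sets of Carleman inequalities. In the first one, $\sigma$ plays the role
of time.

\begin{Proposition}\label{PropA}
There are absolute constants $M_0$ and $C$ with the following property. Let $M\geq M_0$, and
suppose that $|b|+|Tb|\leq\sigma^{-1/4}$ in $\{\sigma>M\}$. Then for
$w\in C_0^\infty(\{\sigma>M\})$ and $\tau\geq1$,
\begin{align}
\int r^{-\ep}e^{2\varphi(\sigma)+s}\Big(|\nabla w|^2+\frac\gamma r|w|^2\Big)dx
&\leq C\int re^{2\varphi(\sigma)+s}|Pw|^2dx,\label{C1}\\
\int e^{2\tau\sigma^{3/4}+s}\Big(|\nabla w|^2+\frac1r|w|^2\Big)dx
&\leq C\int re^{2\tau\sigma^{3/4}+s}|Pw|^2dx,\label{C2}\\
\int r^{-7/4}e^{2\tau\sigma^{3/4}}\big(|\nabla w|^2+|w|^2\big)dx
&\leq\frac C\tau\int(1+s)e^{2\tau\sigma^{3/4}}|\Delta w|^2dx.\label{C3}
\end{align}
\end{Proposition}

The second one has a radial weight and an additional gain in the wake. For a vector field $V$
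we write $|DV|^2=|\Div V|^2+|\curl V|^2$.

\begin{Proposition}\label{PropB}
For $M\geq2$, $0\leq a\leq2$ and $V\in C_0^\infty(\{2r>M\};\R^n)$,
\begin{equation}\label{C4}
\begin{split}
\int r^{-a-\ep}e^{2\varphi(2r)}\Big(\frac\gamma{r^2}|V|^2+\frac1\gamma|\nabla V|^2
&+\frac{e^{-s/2}}{r^{3/2}}|V|^2\Big)dx\\
&\leq C\int r^{-a}e^{2\varphi(2r)}|DV|^2dx,
\end{split}
\end{equation}
where $C$ is an absolute constant.
\end{Proposition}

Several ingredients have parabolic counterparts. Weights whose large parameter multiplies a
function of time alone go back to Lions and Malgrange \cite{LM}, and Wu and Zhang \cite{WZ}
combine them with a fixed spatial factor. Convexified powers of time with a Gaussian factor
appear in \cite{EF}, and the use of one inequality to improve the decay and a second one to
obtain vanishing appears in \cite{ESS}. The first step in the proof of (\ref{C4}) is the usual
polar coordinate argument for Dirac operators; cf. \cite{Je}.

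In Section 2 we deduce Theorem \ref{mainthm} and Corollary \ref{cor} from these inequalities.
The inequalities themselves are proved in Section 3.

\section{Proof of the main result}

In this section all estimates are for large $r$, and $C,c>0$ may depend on the flows but not on
the parameters $M,j,\tau$. We write $O(r^{-a+})$ for a quantity that is $O(r^{-a+\delta})$ for
every $\delta>0$, and $O(R^{-\infty})$ for one that is $O(R^{-N})$ for every $N$.

Let $u=(2+b,u')$ and $\omega=\curl u$. We use the following known facts. A flow is real analytic
in $\Omega$ \cite{Mo}, its derivatives of every order are bounded near infinity, and
\begin{equation}\label{known}
\begin{aligned}
(1+s)^{1/2}b&=O(r^{-1/2+}),&\qquad u'&=O(r^{-1+}),\\
\nabla u&=O(r^{-n/2+}),&\nabla u'&=O(r^{-3/2+}).
\end{aligned}
\end{equation}
For $n=3$ these bounds follow from $u-u_\infty=O(r^{-1})$ and $\nabla u=O(r^{-3/2})$; see
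\cite{Fi1,Ba} and \cite[Section X.8]{Ga}. For $n=2$ they are Smith's estimates \cite{Sm} for
physically reasonable solutions, and every flow is physically reasonable by \cite{Sa}; see
\cite[Sections XII.7--XII.8]{Ga}.

We also use the Gagliardo--Nirenberg inequality in the following form. If $g$ and all its
derivatives are bounded, then on unit balls $B$,
\begin{equation}\label{GN}
\|\nabla^ig\|_{L^\infty(B)}\leq C(g,i,\theta)\|g\|_{L^2(B)}^\theta,
\qquad i\geq0,\quad0<\theta<1.
\end{equation}

The next lemma is a version of the estimates of \cite{Cl,BV}. Since we need the derivatives and
an exponent $\alpha>\frac12$, we give a proof at the end of this section.

\begin{Lemma}\label{vort}
For every $\alpha\in(0,1)$,
$$
e^{\alpha s}\omega=O(r^{-n/2+}),\qquad e^{\alpha s}\nabla\omega=O(r^{-(n+1)/2+}),\qquad
e^{\alpha s}\partial_1\omega=O(r^{-2+}).
$$
\end{Lemma}

We define $P$ with $b=u_1-2$. Since $|\partial_1b|\leq C|\nabla u'|$,
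$|\nabla'b|\leq|\omega|+|\nabla u'|$ and $|x'|\leq\sqrt{2rs}$, we have
$|b|+|Tb|=O(r^{-1/2+})$. So Proposition \ref{PropA} applies when $M$ is large. The vector field
$\partial_1-T/r$ has length $\sqrt{s/(2r)}$. Hence, with $\mathcal L=\Delta-u\cdot\nabla$,
\begin{equation}\label{PL}
|Pw-\mathcal Lw|=|b(\partial_1-T/r)w+u'\cdot\nabla'w|\leq Cr^{-1+\ep}|\nabla w|.
\end{equation}

For part (a) of the theorem we put
$$
\zeta=\omega-\tilde\omega,\qquad v=u-\tilde u,\qquad
z=\begin{cases}(p-\tilde p,\,-2v_2),&n=2,\\0,&n=3.\end{cases}
$$
For part (b) we put $\zeta=\omega$ and $v=z=0$. We claim that in both cases $z$ and $\nabla z$
are bounded, and
\begin{align}
|P\zeta|&\leq Cr^\ep\Big[\frac{|\nabla\zeta|}r+\frac{|\zeta|}{r^{3/2}}
+e^{-3s/4}\Big(\frac{|v|}{r^2}+\frac{|\nabla v|+|z_2|}{r^{3/2}}\Big)\Big],\label{S1}\\
|Dv|&\leq|\zeta|,\qquad|\Delta v|\leq C|\nabla\zeta|,\qquad|z_2|\leq2|v|,\label{S2}\\
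|Dz|&\leq|\nabla\zeta|+Cr^\ep\Big[\frac{|\nabla z|}{r^{1/2}}+e^{-3s/4}\frac{|z_2|}r
+\frac{|v|}{r^{3/2}}+\frac{|\nabla v|}r\Big].\label{S3}
\end{align}
Here (\ref{S2}) is clear. The vorticity satisfies $\mathcal L\omega=-\omega\cdot\nabla u$ if
$n=3$ and $\mathcal L\omega=0$ if $n=2$. With (\ref{known}) and (\ref{PL}), this settles case
(b). In case (a),
$$
\mathcal L\zeta=\begin{cases}
v\cdot\nabla\tilde\omega-\zeta\cdot\nabla u-\tilde\omega\cdot\nabla v,&n=3,\\
v_1\partial_1\tilde\omega+v_2\partial_2\tilde\omega,&n=2,\end{cases}
$$
and (\ref{S1}) follows from (\ref{known}), (\ref{PL}) and Lemma \ref{vort}. For $n=2$ we write
(\ref{NS}), as in \cite{GW}, in the form
$$
\nabla p=\nabla^\perp\omega-u_1\nabla^\perp u_2+u_2\nabla^\perp u_1,
\qquad\nabla^\perp=(-\partial_2,\partial_1).
$$
Then $\nabla p=O(r^{-3/2+})$, so $z$ and $\nabla z$ are bounded. Subtracting the same identity
for $\tilde u$ gives
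$$
\nabla(p-\tilde p)+2\nabla^\perp v_2=\nabla^\perp\zeta-b\nabla^\perp v_2
-v_1\nabla^\perp\tilde u_2+u_2\nabla^\perp v_1+v_2\nabla^\perp\tilde u_1.
$$
The left side has length $|Dz|$, and $|\nabla\tilde u_1|\leq|\tilde\omega|+|\nabla\tilde u_2|$.
This proves (\ref{S3}). Finally, Lemma \ref{vort} and (\ref{S1}) give
\begin{equation}\label{S4}
|\zeta|+|\nabla\zeta|+|P\zeta|\leq Ce^{-3s/4}.
\end{equation}

The theorem will follow from the next two lemmas.

\begin{Lemma}\label{decay}
Suppose that $R_j\to\infty$ and that
\begin{equation}\label{small}
|\zeta|+|\nabla\zeta|+|v|+|\nabla v|+|\nabla z|=O(R_j^{-\infty})
\quad\text{on }S_j=\{\tfrac43R_j\leq r\leq\tfrac53R_j\}.
\end{equation}
Then $\zeta$, $v$ and their derivatives up to second order are $O(\exp(-cr^{7/8}))$.
\end{Lemma}

\begin{proof}
\textbf{Step 1.} Let $M$ be large, let $\gamma$ and $\varphi$ be given by (\ref{phi}), and set
$$
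W=e^{\varphi(\sigma)+s/2},\qquad\Psi=e^{\varphi(2r)},\qquad E=M^4e^{2\varphi(2M)}.
$$
We have $\gamma/\sigma\leq\varphi'(\sigma)\leq2\gamma/\sigma\leq\frac12$. Since $2r=\sigma+s$,
\begin{equation}\label{compare}
\Psi\leq W\leq e^{s/2}\Psi\qquad\text{in }\{\sigma>M\}.
\end{equation}
In $\{\sigma\leq2M\}$ both weights, where defined, are at most $e^{\varphi(2M)+s/2}$, and
$e^{-s/2}\leq\min\{1,e^{M-r}\}$. Also $\Psi\leq e^{\varphi(2M)}$ if $r\leq M$. Thus the
functions $\mathcal E_1=e^{-3s/4}\mathbf 1_{\{\sigma\leq2M\}}$ and
$\mathcal E_2=\mathcal E_1+\mathbf 1_{\{r\leq M\}}$ satisfy
\begin{equation}\label{errors}
\int_{\sigma>M}rW^2\mathcal E_1^2dx+\int_{2r>M}r\Psi^2\mathcal E_2^2dx\leq CE.
\end{equation}

\textbf{Step 2.} Take $j$ with $R_j>8M$, and subtract from $z_1$ its value at a point of $S_j$.
This does not affect (\ref{S1})--(\ref{S3}). Now $z$ is bounded uniformly in $j$, and
$z=O(R_j^{-\infty})$ on $S_j$.

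Let $\chi$ and $\eta$ be smooth functions with values in $[0,1]$, such that $\chi=0$ on
$(-\infty,\frac32]$, $\chi=1$ on $[2,\infty)$, $\eta=1$ on $(-\infty,\frac43]$ and $\eta=0$ on
$[\frac53,\infty)$. We set
$$
Z=\eta\Big(\frac r{R_j}\Big)\chi\Big(\frac\sigma M\Big)\zeta,\qquad
(V,Y)=\eta\Big(\frac r{R_j}\Big)\chi\Big(\frac{2r}M\Big)(v,z).
$$
Note that $\sigma>2M$ implies $r>M$. By (\ref{S1})--(\ref{S4}), outside $S_j$ we have
\begin{align}
|PZ|&\leq Cr^\ep\Big[\frac{|\nabla Z|}r+\frac{|Z|}{r^{3/2}}
+e^{-3s/4}\Big(\frac{|V|}{r^2}+\frac{|\nabla V|+|Y|}{r^{3/2}}\Big)\Big]+C\mathcal E_1,
\label{T1}\\
|DV|&\leq|Z|+C\mathcal E_2,\label{T2}\\
|DY|&\leq|\nabla Z|+Cr^\ep\Big[\frac{|\nabla Y|}{r^{1/2}}+e^{-3s/4}\frac{|Y|}r
+\frac{|V|}{r^{3/2}}+\frac{|\nabla V|}r\Big]+C\mathcal E_2.\label{T3}
\end{align}
On $S_j$ the quantities $|PZ|$, $|DV|$ and $|DY|$ are $O(R_j^{-\infty})$. So is $e^{s/2}|PZ|$,
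because (\ref{S4}) gives $e^{s/2}|PZ|\leq C|PZ|^{1/3}$. For fixed $M$ the function $e^\varphi$
has polynomial growth. Hence we can choose $j=j(M)$ so large that
\begin{equation}\label{outer}
\int_{S_j}r\big(W^2|PZ|^2+\Psi^2|DV|^2+\Psi^2|DY|^2\big)dx\leq E.
\end{equation}

\textbf{Step 3.} We estimate the three integrals
\begin{align*}
J&=\int r^{-\ep}W^2\big(|\nabla Z|^2+\gamma r^{-1}|Z|^2\big)dx,\\
I_1&=\int r^{-1-2\ep}\Psi^2\big(r^{-2}|V|^2+|\nabla V|^2+r^{-3/2}e^{-s/2}|V|^2\big)dx,\\
I_2&=\int r^{-6\ep}\Psi^2\big(\gamma^{-1}|\nabla Y|^2+r^{-3/2}e^{-s/2}|Y|^2\big)dx.
\end{align*}
All integrands vanish for $r\leq M/2$, and all error terms below are controlled by
(\ref{errors}) and (\ref{outer}).

\textbf{Estimate of $J$.} We use (\ref{C1}), (\ref{T1}) and the bound
$W^2e^{-3s/2}\leq\Psi^2e^{-s/2}$ from (\ref{compare}). This gives
\begin{align*}
J\leq{}&C\int r^{-1+2\ep}W^2\big(|\nabla Z|^2+r^{-1}|Z|^2\big)dx\\
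&+C\int r^{2\ep}\Psi^2e^{-s/2}\big(r^{-3}|V|^2+r^{-2}|\nabla V|^2+r^{-2}|Y|^2\big)dx+CE\\
\leq{}&CM^{-1+3\ep}J+CM^{-1/2+4\ep}I_1+CM^{-1/2+8\ep}I_2+CE.
\end{align*}

\textbf{Estimate of $I_1$.} We multiply (\ref{C4}), with $a=1+\ep$, by $\gamma$. By (\ref{T2})
and (\ref{compare}),
$$
I_1\leq C\gamma\int r^{-1-\ep}\Psi^2|DV|^2dx\leq CJ+CE.
$$

\textbf{Estimate of $I_2$.} By (\ref{C4}) with $a=5\ep$, (\ref{T3}) and (\ref{compare}),
\begin{align*}
I_2\leq{}&CJ+C\int r^{-3\ep}\Psi^2\Big(\frac{|\nabla Y|^2}r+e^{-3s/2}\frac{|Y|^2}{r^2}
+\frac{|V|^2}{r^3}+\frac{|\nabla V|^2}{r^2}\Big)dx+CE\\
\leq{}&CJ+C\big(\gamma M^{-1+3\ep}+M^{-1/2+3\ep}\big)I_2+CI_1+CE.
\end{align*}

Since $\gamma M^{-1+3\ep}=M^{-1/20}$, the last two estimates give $I_1+I_2\leq CJ+CE$ for large
$M$. The first one then gives $J\leq CM^{-3/10}J+CE$. Therefore
$$J+I_1\leq CE.$$

\textbf{Step 4.} Consider the shell $\{4M\leq r\leq8M\}$. There $V=v$ and
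$\Psi\geq e^{\varphi(4M)}\geq2^\gamma e^{\varphi(2M)}$. In the part where $\sigma\geq r$, we also
have $Z=\zeta$ and $W\geq2^\gamma e^{\varphi(2M)}$. In the remaining part $s>r$, and we use
(\ref{S4}). Hence for all large $M$,
$$
\int_{4M\leq r\leq8M}\big(|v|^2+|\zeta|^2\big)dx\leq CM^84^{-M^{7/8}}+CM^3e^{-6M}.
$$
The lemma now follows from (\ref{GN}).
\end{proof}

\begin{Lemma}\label{vanish}
Under the assumption of Lemma \ref{decay}, there is $M$ such that $\zeta$ and $v$ vanish in
$\{\sigma>3M\}$.
\end{Lemma}

\begin{proof}
This time we take $Z=\chi(\sigma/M)\zeta$ and $V=\chi(\sigma/M)v$. By Lemma \ref{decay} and
(\ref{S4}),
$$
e^{s/2}\big(|Z|+|\nabla Z|+|PZ|\big)+|V|+|\nabla V|+|\Delta V|\leq C\exp(-cr^{7/8}).
$$
Since $\frac78>\frac34$, the integrals
\begin{align*}
J&=\int e^{2\tau\sigma^{3/4}+s}\big(|\nabla Z|^2+r^{-1}|Z|^2\big)dx,\\
I&=\int r^{-7/4}e^{2\tau\sigma^{3/4}}\big(|\nabla V|^2+|V|^2\big)dx
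\end{align*}
are finite for every $\tau$. Multiplying by $\eta(r/R)$ and letting $R\to\infty$, we see that
(\ref{C2}) holds for $Z$ and (\ref{C3}) holds for $V$.

In $\{\sigma>2M\}$, (\ref{S1}) and (\ref{S2}) give
\begin{align*}
re^s|PZ|^2&\leq Cr^{-1/2}e^s\big(|\nabla Z|^2+r^{-1}|Z|^2\big)
+Cr^{-7/4}\big(|\nabla V|^2+|V|^2\big),\\
(1+s)|\Delta V|^2&\leq Ce^s|\nabla Z|^2.
\end{align*}
The left sides are integrable over $\{\sigma\leq2M\}$ and do not depend on $\tau$. Thus
$$
J\leq CM^{-1/2}J+CI+C_Me^{2\tau(2M)^{3/4}},\qquad
I\leq\frac C\tau J+C_Me^{2\tau(2M)^{3/4}}.
$$
We fix $M$ large. Then $I+J\leq C_Me^{2\tau(2M)^{3/4}}$ for all large $\tau$, and so
$$
\int_{\sigma>3M}r^{-7/4}\big(|\zeta|^2+|v|^2\big)dx\leq C_Me^{2\tau[(2M)^{3/4}-(3M)^{3/4}]}.
$$
The right side tends to zero as $\tau\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
Suppose that the lower bound in (a) or (b) fails for every $N$. Then there are $R_j\to\infty$
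such that the corresponding supremum is $O(R_j^{-\infty})$. Fix a closed cone
$\Gamma'\subset\Gamma\cup\{0\}$ with $e_1$ in its interior, and let
$U_j=\{1.1R_j<r<1.9R_j\}$. In $U_j\cap\Gamma'$, (\ref{GN}) gives
$|\zeta|+|\nabla\zeta|=O(R_j^{-\infty})$. The same holds in $U_j\setminus\Gamma'$ by (\ref{S4}),
because $s\geq cr$ there. In case (b) this is (\ref{small}).

In case (a) we get $\Delta v=O(R_j^{-\infty})$ in $U_j$. After subtracting a Newtonian potential,
$v(R_jx)=h_j(x)+O(R_j^{-\infty})$ in $\{1.1<r<1.9\}$, where the $h_j$ are harmonic and uniformly
bounded. They are $O(R_j^{-\infty})$ on a fixed ball contained in $\Gamma$. The three-ball
inequality, applied along a finite chain of balls, shows that $h_j=O(R_j^{-\infty})$ on
$\{1.2\leq r\leq1.8\}$. By (\ref{GN}), $v$ and its derivatives are $O(R_j^{-\infty})$ on $S_j$.
Since $\nabla(p-\tilde p)=\Delta v-u\cdot\nabla v-v\cdot\nabla\tilde u$, we again obtain
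(\ref{small}).

By Lemma \ref{vanish}, $\zeta$ and $v$ vanish on an open set. They are analytic and $\Omega$ is
connected, so they vanish identically.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
We use the standard energy argument of inverse obstacle problems; cf. \cite{ACFKO}. Extend $u$
and $\tilde u$ by zero to Lipschitz fields on $\R^n$, and let $G$ be the unbounded component of
$\R^n\setminus(\mathcal B\cup\tilde{\mathcal B})$. By Theorem \ref{mainthm}, $u=\tilde u$ on
$\overline G$. At each point of $\partial G$ one of the two fields vanishes, so $u=0$ on
$\partial G$.

Hence $w=u\mathbf 1_{\R^n\setminus G}$ is Lipschitz, has compact support and vanishes on
$\mathcal B$. Moreover $\nabla w=\mathbf 1_{\R^n\setminus G}\nabla u$ almost everywhere, so
$\Div w=0$. Testing (\ref{NS}) with $w$ gives
$$
0=\int\big(|\nabla w|^2+(w\cdot\nabla w)\cdot w\big)dx=\int|\nabla w|^2dx.
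$$
Thus $u=0$ outside $G$, and in particular on $\tilde{\mathcal B}$. Since $u$ is analytic and not
identically zero in $\R^n\setminus\mathcal B$, the interior of $\tilde{\mathcal B}$ lies in
$\mathcal B$. So $\tilde{\mathcal B}\subset\mathcal B$, and equality follows by symmetry.
\end{proof}

It remains to establish the bounds on the vorticity.

\begin{proof}[Proof of Lemma \ref{vort}]\mbox{}

\textbf{Estimate of $\omega$.} Let $0<m<n/2$, $B_1=r^{-m}e^{-\alpha s}$ and $B_2=s^{-1/2}$. We
have
$$
|\nabla s|^2=\frac{2s}r,\qquad\Delta s=\frac{n-1}r,\qquad\partial_1s=-\frac sr.
$$
For $s\geq1$, (\ref{known}) gives $(u-2e_1)\cdot\nabla s=o(s/r)$ as $r\to\infty$. Hence
$$
r\frac{\mathcal LB_1}{B_1}=-\big(2\alpha(1-\alpha)+o(1)\big)s+O(1),\qquad
r\frac{\mathcal LB_2}{B_2}=-1+O(s^{-1})+o(1).
$$
Thus we can choose $s_0$ and $r_0$ such that $\mathcal LB_i\leq-B_i/(2r)$ in
$U=\{s>s_0,\ r>r_0\}$. By the vorticity equation and (\ref{known}), we may also assume that
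$\mathcal L|\omega|\geq-|\omega|/(4r)$ at the points of $U$ where $\omega\neq0$.

By (\ref{known}) there is $K$ with $|\omega|\leq KB_1$ on $\{r\geq r_0\}\setminus U$. Let
$\delta>0$ and $B_3=KB_1+\delta B_2$. Since $B_2\geq(2r)^{-1/2}$, the ratio $|\omega|/B_3$ tends
to zero at infinity. If its supremum $\Lambda$ over $U$ were larger than $1$, it would be
attained at an interior point. At that point
$$
-\frac{|\omega|}{4r}\leq\mathcal L|\omega|\leq\Lambda\mathcal LB_3\leq-\frac{|\omega|}{2r},
$$
which is impossible. Letting $\delta\to0$, we get $|\omega|\leq KB_1$.

\textbf{Estimate of $\nabla\omega$.} We first prove a gradient bound by Bernstein's method.
Suppose that a vector valued function $w$ satisfies
\begin{equation}\label{system}
\mathcal Lw=Aw,\qquad A=O(r^{-1+}),\qquad\nabla A=O(r^{-3/2+}).
\end{equation}
Let $\delta>0$ be small, let $R=|\bar x|$ be large, and put $\ell=R^{1/2-\delta}$. In the
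cylinder $\mathcal C=\{|x_1-\bar x_1|\leq\ell^2,\ |x'-\bar x'|\leq\ell\}$ we have
$$
|u'|\leq\ell^{-1},\qquad|\nabla u|+|A|\leq\ell^{-2},\qquad|\nabla A|\leq\ell^{-3}.
$$
So there is a cut-off function $0\leq\psi\leq1$, supported in the interior of $\mathcal C$, with
$\psi(\bar x)=1$ and $|\nabla\psi|^2+|\mathcal L(\psi^2)|\leq C\ell^{-2}$. From (\ref{system})
and its derivative,
\begin{align*}
\mathcal L|w|^2&\geq2|\nabla w|^2-C\ell^{-2}|w|^2,\\
\mathcal L|\nabla w|^2&\geq2|\nabla^2w|^2-C\ell^{-2}|\nabla w|^2-C\ell^{-4}|w|^2.
\end{align*}
By the Cauchy inequality, $Q=\ell^2\psi^2|\nabla w|^2+K_1|w|^2$ satisfies
$$
\mathcal LQ\geq(2K_1-C)|\nabla w|^2-C(1+K_1)\ell^{-2}|w|^2.
$$
We take $K_1=C$. At a maximum point of $Q$ in $\mathcal C$, either $\psi=0$ or
$\mathcal LQ\leq0$. In both cases $Q\leq C|w|^2$ there. Hence
$$
|\nabla w(\bar x)|\leq C\ell^{-1}\sup_{\mathcal C}|w|.
$$
Since $|\nabla\sqrt s|=(2r)^{-1/2}$ and $|\partial_1s|=s/r$, we have
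$s\geq(1-o(1))s(\bar x)-1$ in $\mathcal C$ as $R\to\infty$. Therefore, if
$e^{\alpha s}w=O(r^{-a+})$ for all $\alpha<1$, then $e^{\alpha s}\nabla w=O(r^{-a-1/2+})$ for all
$\alpha<1$.

This applies to $w=\omega$. Indeed, $A=0$ if $n=2$. If $n=3$, then $\nabla u$ and $\nabla^2u$
are $O(r^{-3/2+})$ by (\ref{known}) and (\ref{GN}).

\textbf{Estimate of $\partial_1\omega$.} Only the case $n=2$ is left. We have
$\mathcal L\partial_i\omega=\partial_iu\cdot\nabla\omega$. By (\ref{known}), (\ref{GN}) and the
previous estimate,
$$|\nabla^2u|\leq C\big(|\nabla^2u_2|+|\nabla\omega|\big)=O(r^{-3/2+}).$$
So $w=\nabla\omega$ satisfies (\ref{system}), and $e^{\alpha s}\nabla^2\omega=O(r^{-2+})$. The
claim follows from $u_1\partial_1\omega=\Delta\omega-u_2\partial_2\omega$.
\end{proof}

\section{Proof of the Carleman inequalities}

The three inequalities of Proposition \ref{PropA} come from a single lemma. We work in the
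parabolic coordinates
$$
t=\log\sigma,\qquad y=2\sigma^{-1/2}x',
$$
which map $\{\sigma>0\}$ diffeomorphically onto $\R\times\R^{n-1}$. In these coordinates
$s=|y|^2/4$ and $T=\partial_t$. A dot denotes $\partial_t$. Let $\Theta$ be the angular
derivative in the $y$-plane if $n=3$, let $\Theta=0$ if $n=2$, and put $c_n=(3-n)/2$. Then
\begin{equation}\label{coord}
\begin{aligned}
\tfrac r2\Delta&=\sigma^{-1}\big(\partial_t^2-c_n\partial_t+\tfrac14\Theta^2\big)+\Delta_y,
&\quad r\partial_1&=\partial_t-\tfrac12y\cdot\nabla_y,\\
\tfrac r2|\nabla w|^2&=\sigma^{-1}\big(|\dot w|^2+\tfrac14|\Theta w|^2\big)+|\nabla_yw|^2,
&dx&=2^{1-n}r\sigma^{\frac{n-1}2}dt\,dy.
\end{aligned}
\end{equation}
We write $P_0=\Delta$ and $P_1=P$.

\begin{Lemma}\label{general}
Let $\nu\in\{0,1\}$, let $\phi$ and $\kappa$ be smooth functions of $\sigma$, and set
$$
k=\dot\phi+\frac{n-1}4,\qquad\mu=\nu+\frac k\sigma,\qquad
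\lambda=\frac{k^2-\dot k+c_nk}\sigma+\nu\Big(1+\frac b2\Big)k.
$$
Suppose that in $\{\sigma>M\}$ we have $|b|\leq1$, $k\geq1$, $\dot k\geq0$, $0<\kappa\leq1$,
$|\dot\kappa|\leq\kappa$, and
\begin{equation}\label{mono}
\dot\lambda\geq c_*\kappa k\mu
\end{equation}
for some $c_*>0$. Then for $w\in C_0^\infty(\{\sigma>M\})$,
\begin{equation}\label{genC}
\int\kappa e^{2\phi+\nu s}\Big(|\nabla w|^2+\frac{k\mu}r|w|^2\Big)dx
\leq C(c_*)\int\frac r\mu e^{2\phi+\nu s}|P_\nu w|^2dx.
\end{equation}
\end{Lemma}

\begin{proof}
We may assume that $w$ is real and scalar. Let
$$
G=\sigma^{(n-1)/4}e^{\phi+\nu s/2},\qquad f=Gw,\qquad F=\tfrac r2GP_\nu w.
$$
Conjugation by $G$ replaces $\partial_t$ by $\partial_t-k$ and $\nabla_y$ by
$\nabla_y-\nu y/4$. So (\ref{coord}) gives
\begin{equation}\label{F}
F=\sigma^{-1}\big(\ddot f+\tfrac14\Theta^2f\big)-d\dot f+\lambda f-Hf,
\end{equation}
where
$$
d=\frac{2k+c_n}\sigma+\nu\Big(1+\frac b2\Big),\qquad H=-\Delta_y+\frac\nu4(s+n-1).
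$$
The assumptions imply
$$
d-\frac1{2\sigma}\geq\frac\mu2,\qquad d\leq3\mu,\qquad\lambda\leq2k\mu,\qquad
\frac1\sigma\leq\frac k\sigma\leq\mu.
$$
In the rest of this proof, integrals are taken with respect to $dt\,dy$.

We multiply (\ref{F}) by $-\dot f$ and integrate by parts. The operator $H$ is symmetric and
independent of $t$, so it does not contribute, and
$$
-\int F\dot f=\int\Big[\Big(d-\frac1{2\sigma}\Big)\dot f^2+\frac{\dot\lambda}2f^2
+\frac{|\Theta f|^2}{8\sigma}\Big].
$$
By (\ref{mono}) and $|F\dot f|\leq\frac\mu4\dot f^2+F^2/\mu$,
\begin{equation}\label{first}
\int\big(\mu\dot f^2+\kappa k\mu f^2+\sigma^{-1}|\Theta f|^2\big)\leq C\int\frac{F^2}\mu.
\end{equation}
Next we multiply (\ref{F}) by $-\kappa f$. This gives
$$
\int\kappa\Big[fHf+\frac{\dot f^2+\frac14|\Theta f|^2}\sigma\Big]
=\int\Big[-\kappa Ff-\big(\kappa d+\partial_t(\kappa/\sigma)\big)f\dot f+\kappa\lambda f^2\Big].
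$$
Here $|\kappa d+\partial_t(\kappa/\sigma)|\leq5\kappa\mu$ and $\kappa\leq1\leq k$. By the Cauchy
inequality and (\ref{first}),
\begin{equation}\label{second}
\int\kappa\big(|\nabla_yf|^2+\nu sf^2\big)\leq C\int\frac{F^2}\mu.
\end{equation}
Since $G\dot w=\dot f-kf$, $G\Theta w=\Theta f$ and $G\nabla_yw=\nabla_yf-\nu yf/4$, it follows
from (\ref{coord}), (\ref{first}) and (\ref{second}) that
$$
\int\kappa G^2\big(r|\nabla w|^2+k\mu w^2\big)\leq C\int\frac{r^2}\mu G^2|P_\nu w|^2.
$$
As $G^2dt\,dy=2^{n-1}r^{-1}e^{2\phi+\nu s}dx$, this is (\ref{genC}).
\end{proof}

\begin{proof}[Proof of Proposition \ref{PropA}]
In each case below, all hypotheses of Lemma \ref{general} other than (\ref{mono}) are evident for
large $M$. The implied constants are absolute.

\textbf{Proof of (\ref{C1}).} Take $\nu=1$, $\phi=\varphi$ and $\kappa=(M/\sigma)^\ep$. Then
$$
k=\gamma(2-\kappa)+\frac{n-1}4,\qquad\dot k=\ep\gamma\kappa,\qquad
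\ddot k=-\ep^2\gamma\kappa.
$$
Thus $\gamma\leq k\leq3\gamma$ and $1\leq\mu\leq2$. For $\sigma>M$ we have
$\sigma^{-1/4}\leq M^{-1/4}\kappa$ and $\gamma/\sigma\leq M^{-1/8}\kappa$. Hence
$$
\dot\lambda=\Big(1+\frac b2\Big)\dot k+\frac k2Tb+O\Big(\frac{\gamma^2}\sigma\Big)
=\gamma\kappa\big(\ep+O(M^{-1/8})\big).
$$
So (\ref{mono}) holds with $c_*=\ep/12$ when $M$ is large. Since $\kappa\geq r^{-\ep}$,
(\ref{genC}) gives (\ref{C1}).

\textbf{Proof of (\ref{C2}) and (\ref{C3}).} Take $\kappa=1$ and
$$\phi=\tau\sigma^{3/4}-\tfrac58(1-\nu)\log\sigma.$$
Then $k=\frac34\tau\sigma^{3/4}+O(1)$, $\dot k=\frac34k+O(1)$ and $\ddot k=O(k)$. Therefore
$$
\dot\lambda=\frac{\frac12k^2+O(k)}\sigma+\nu\Big(\frac34k+O(1+k\sigma^{-1/4})\Big)
\geq\frac14k\mu
$$
when $M$ is large, uniformly in $\tau\geq1$. For $\nu=1$ we have $k,\mu\geq1$, so (\ref{genC})
gives (\ref{C2}). For $\nu=0$, $\mu$ is comparable to $\tau\sigma^{-1/4}$, and (\ref{genC}) gives
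$$
\int e^{2\tau\sigma^{3/4}}\Big(\frac{|\nabla w|^2}{\sigma^{5/4}}
+\frac{\tau^2|w|^2}{\sigma^{3/4}r}\Big)dx
\leq\frac C\tau\int\frac r\sigma e^{2\tau\sigma^{3/4}}|\Delta w|^2dx.
$$
Since $1\leq\sigma\leq2r$ and $r/\sigma\leq1+s$, this implies (\ref{C3}).
\end{proof}

\begin{proof}[Proof of Proposition \ref{PropB}]
Let $\rho=r^{-a/2}e^{\varphi(2r)}$ and $m=r^{-\ep/2}\rho$, so that $|\nabla m|\leq C\gamma m/r$.
We bound the three terms on the left of (\ref{C4}) by $X=\int\rho^2|DV|^2dx$.

\textbf{Estimate of the first term.} Define
$(\mathcal AV)_i=\sum_j(x_i\partial_j-x_j\partial_i)V_j$. The vector fields
$x_i\partial_j-x_j\partial_i$ are tangent to the spheres, skew-adjoint on $L^2(S^{n-1})$, and
antisymmetric in $i,j$. Hence $\mathcal A$ is symmetric on $L^2(S^{n-1};\R^n)$. Moreover,
$$
(r\partial_rV+\mathcal AV)_i=x_i\Div V+\sum_jx_j(\partial_jV_i-\partial_iV_j),
$$
so $|r\partial_rV+\mathcal AV|\leq r|DV|$. Put
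$$
\xi=\log r,\qquad g=r^{(n-2)/2}\rho V,\qquad l=\partial_\xi\log\big(r^{(n-2)/2}\rho\big).
$$
Then $\partial_\xi l=\ep\gamma(M/2r)^\ep\geq\ep\gamma r^{-\ep}$, and
\begin{align*}
X&\geq\int|\partial_\xi g+(\mathcal A-l)g|^2d\xi\,dS
\geq2\int\partial_\xi g\cdot(\mathcal A-l)g\,d\xi\,dS\\
&=\int(\partial_\xi l)|g|^2d\xi\,dS\geq\ep\gamma\int r^{-2}m^2|V|^2dx.
\end{align*}

\textbf{Estimate of the second term.} Since $mV$ has compact support,
$\int|\nabla(mV)|^2dx=\int|D(mV)|^2dx$. Thus
$$
\int m^2|\nabla V|^2dx\leq C\int m^2|DV|^2dx+C\gamma^2\int r^{-2}m^2|V|^2dx\leq C\gamma X.
$$

\textbf{Estimate of the third term.} Consider a line parallel to the $x_2$-axis, at distance
$h>0$ from the origin. On it $s\geq x_2^2/(2r)$ and
$\max\{h,|x_2|\}\leq r\leq2\max\{h,|x_2|\}$. Hence
$$
\int_\R r^{-1/2}e^{-s/2}dx_2
\leq\int_\R\big(h^{-1/2}e^{-x_2^2/(8h)}+|x_2|^{-1/2}e^{-|x_2|/8}\big)dx_2\leq C.
$$
On the same line, $U=r^{-1/2}mV$ satisfies $|U|^2\leq2\int_\R|U||\partial_2U|dx_2$. Integrating
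over all such lines, we obtain
\begin{align*}
\int r^{-3/2}e^{-s/2}m^2|V|^2dx&\leq C\int|U||\nabla U|dx\\
&\leq C\int m^2\Big(\frac\gamma{r^2}|V|^2+\frac1\gamma|\nabla V|^2\Big)dx\leq CX.
\end{align*}
This completes the proof.
\end{proof}

\end{document}
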